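\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,url}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HSP}{\mathsf{HSP}}
\newcommand{\ISP}{\mathsf{ISP}}
\newcommand{\Cl}[1]{\mathcal{#1}}
\newcommand{\Free}[1]{\overline{\Omega}_{\N}#1}
\newcommand{\St}{\mathit{St}}
\newcommand{\up}{{\uparrow}}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\begin{document}

\title[Stone topological algebras and finite residual bounds]
{Stone topological algebras in varieties with a finite residual bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A variety is standard if all its Stone topological algebras are
  profinite. We show that even the strongest form of residual
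  finiteness does not make a variety standard. There is a
  three-element algebra $A$ such that every algebra in the variety
  generated by $A$ embeds in a power of $A$, and yet this variety
  contains Stone topological algebras that are not profinite. Three
  is the least possible size. In a second variety, all of whose
  members embed in powers of a five-element algebra, there is an
  infinite Stone topological algebra with no nontrivial finite
  continuous quotient. The variety generated by $A$ is finitely based
  and has three subvarieties, but it has $2^{2^{\aleph_0}}$ Stone
  subvarieties, which is the largest possible number. We also prove
  that every Stone variety of finite signature is defined by a set of
  pseudoidentities in countably many variables, and we give an
  explicit basis for the class of all profinite algebras.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

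A topological group, ring, semigroup or distributive lattice whose
underlying space is a Stone space is profinite
\cite{Numakura,Johnstone}. For algebras in general this fails, and
Johnstone \cite[VI.2.6]{Johnstone} asked for which varieties it holds.
Such varieties are now called \emph{standard}. The question also marks
the scope of the theory of Stone pseudovarieties of Almeida and
Kl\'ima \cite{AK,AK2}, which was developed to reach beyond profinite
algebras and regular languages: only in a variety that is not standard
does that theory have new algebras to offer.

The best known witnesses to non-standardness are infinite subdirectly
irreducible algebras that carry a Stone topology. They fail to be
profinite for a purely algebraic reason, since they are not even
residually finite. This is the case, for instance, in the proof by
Nurakunov and Stronkowski \cite{NS} that standardness of a finitely
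generated variety is undecidable, which rests on constructions of
McKenzie \cite{McKenzie} and Moore. One is thus led to ask whether the
obstruction is always algebraic. If a variety has a \emph{finite
residual bound}, that is, a finite bound on the size of its subdirectly
irreducible members, must it be standard?

Several earlier results come close to this question. Clark, Davey,
Freese and Jackson \cite{CDFJ} proved that, if the quasivariety
generated by a finite algebra is a variety and has finitely determined
syntactic congruences, then it is standard; see also \cite{Almeida}.
The second hypothesis may fail in the presence of a finite residual
bound, as was shown by Davey, Jackson, Mar\'oti and McKenzie
\cite{DJMM} and by Moore \cite{Moore}. However, it is only a sufficient
condition, and its failure does not by itself produce a non-profinite
algebra. Jackson \cite{Jackson} compared algebraic and topological
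residual bounds, and gave a four-element algebra generating a finitely
axiomatizable universal Horn class that is not standard. To our
knowledge, the question for varieties has remained unsettled.

We answer it negatively, by an algebra $A$ of the least possible size,
namely three. The variety generated by $A$ is very simple from the
algebraic point of view. Its members are the subalgebras of powers of
$A$, up to isomorphism. It is finitely based and semisimple, and its
only nontrivial proper subvariety is term equivalent to the variety of
semilattices. Nevertheless, it contains $2^{2^{\aleph_0}}$ Stone
varieties that have the same identities and the same profinite members.
A four-element algebra shows that the failure can be total: its variety
has a finite residual bound and contains an infinite Stone topological
algebra on which every continuous homomorphism into a finite algebra is
constant.

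These examples also bear on the equational description of Stone
varieties. The Birkhoff theorem of \cite{AK} uses proper classes of
pseudoidentities over arbitrary Stonean spaces, and its authors note
that they know no simple basis for the class of profinite algebras. For
finite signatures we show that a countable set of variables is enough,
and we write down such a basis. By our main example, finite sets of
variables are not enough.

The paper is organized as follows. Section~\ref{sec:prelims} collects
two lemmas on syntactic congruences. Section~\ref{sec:three} deals with
the three-element algebra and contains the main result,
Theorem~\ref{t:main}. The algebra without finite quotients is
constructed in Section~\ref{sec:four}. Section~\ref{sec:varieties} is
devoted to Stone varieties.

\section{Preliminaries}
\label{sec:prelims}

All signatures are finite and discrete, and $\N=\{0,1,2,\dots\}$. We
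refer to \cite{BS} for universal algebra. For an algebra $C$, we write
$\HSP(C)$ for the variety it generates and $\ISP(C)$ for the class of
algebras that embed in a power of~$C$. If $C$ is finite, then every
finitely generated member of $\HSP(C)$ is a quotient of a subalgebra of
a finite power of $C$, and so it is finite.

A \emph{Stone topological algebra} is an algebra with a compact
Hausdorff 0-dimensional topology for which the operations are
continuous. It is \emph{profinite} if its points are separated by
continuous homomorphisms into finite discrete algebras. We say that it
lies in a variety if its underlying algebra does.

An \emph{elementary translation} of an algebra $S$ is a mapping
$S\to S$ obtained by fixing all arguments but one of a basic operation.
A \emph{translation of length $n$} is a composite of $n\ge0$ elementary
translations. For $K\subseteq S$, let $\sigma_{K,n}$ be the set of all
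pairs $(s,s')$ such that
\begin{displaymath}
  t(s)\in K\iff t(s')\in K
\end{displaymath}
for every translation $t$ of length at most~$n$. The \emph{syntactic
congruence} $\sigma_K=\bigcap_n\sigma_{K,n}$ is the largest congruence
that \emph{saturates} $K$, meaning that $K$ is a union of its classes
\cite[Lemma~3.1]{AGK}. The following lemma records a well known
argument (compare \cite{CDFJ,Jackson,AGK}).

\begin{Lemma}
  \label{l:syntactic}
  Let $S$ be a Stone topological algebra.
  \begin{enumerate}
  \item For $K$ clopen, $\sigma_{K,n}$ has finitely many classes, all
    of which are clopen.
  \item For $K$ clopen, $S/\sigma_K$ is a metrizable Stone topological
    algebra.
  \item The algebra $S$ embeds as a closed subalgebra in the product
    of the algebras $S/\sigma_K$ with $K$ clopen.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  The translations of length at most $n$ are obtained by fixing the
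  parameters in finitely many term operations $S\times S^m\to S$. The
  preimage of $K$ under each of these operations is a finite union of
  products of clopen sets, which gives~(1). The continuous mapping
  $S\to\prod_nS/\sigma_{K,n}$ has kernel $\sigma_K$, so $S/\sigma_K$
  is a metrizable Stone space. Its operations are continuous because
  the mappings $S^m\to(S/\sigma_K)^m$ are closed continuous
  surjections. This proves~(2). Finally, (3) holds because $S$ is
  compact and its clopen subsets separate points.
\end{proof}

When an algebra $B$ has a semilattice operation $\wedge$, we write
$\up a$ for the set $\{x\in B:x\ge a\}$. The congruences of a finite
such algebra are controlled by these sets, an idea familiar from
McKenzie's analysis of subdirectly irreducible algebras
\cite{McKenzie}.

\begin{Lemma}
  \label{l:filters}
  Let $C$ and $F$ be finite algebras of the same signature, where one
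  of the basic operations of $C$ is a semilattice operation. Suppose
  that, for every subalgebra $B$ of a finite power of $C$ and every
  $a\in B$, the congruence $\sigma_{\up a}$ is an intersection of
  kernels of homomorphisms $B\to F$. Then $\HSP(C)\subseteq\ISP(F)$.
\end{Lemma}

\begin{proof}
  Let $b$ and $c$ be distinct elements of $T\in\HSP(C)$, say with
  $b\not\le c$. We must separate them by a homomorphism $T\to F$.

  If $T$ is finite, take an onto homomorphism $\varphi:B\to T$, where
  $B$ is a subalgebra of a finite power of~$C$. The set
  $\varphi^{-1}(\up b)$ is a nonempty filter of a finite semilattice,
  so it has the form $\up a$. It is saturated by $\ker\varphi$, whence
  $\ker\varphi\subseteq\sigma_{\up a}$. It contains the preimages of
  $b$ and none of those of~$c$. Therefore one of the homomorphisms
  given by the hypothesis induces a homomorphism $T\to F$ separating
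  $b$ and~$c$.

  In general, for each finite subalgebra $T'$ containing $b$ and $c$,
  consider the set of mappings $T\to F$ that separate $b$ and $c$ and
  restrict to a homomorphism on~$T'$. These are nonempty closed
  subsets of the compact space $F^T$. As $T$ is locally finite, they
  have the finite intersection property, and any point of their
  intersection is a homomorphism as required.
\end{proof}

\section{A three-element algebra}
\label{sec:three}

Let $A$ be the algebra on the chain $0<w<1$ whose operations are the
minimum $\wedge$ and the quaternary operation
\begin{displaymath}
  f(u,x,y,z)=
  \begin{cases}
    1&\text{if $u=1$ and $x=1$,}\\
    1&\text{if $u=w$ and $y=z$,}\\
    0&\text{otherwise.}
  \end{cases}
\end{displaymath}
The set $\mathbf2=\{0,1\}$ is a subalgebra, on which
$f(u,x,y,z)=u\wedge x$.

In a power of $A$, one may think of $u$ as an instruction acting on a
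0-1 vector~$x$. It keeps the coordinates where $u$ is~$1$, erases those
where $u$ is~$0$, and overwrites those where $u$ is~$w$ with the result
of comparing $y$ and~$z$. Thus every coordinate that can be overwritten
can also be read, and this keeps the subdirectly irreducible algebras
small. On the other hand, an instruction that restores one coordinate
may erase another. This allows arbitrarily long chains of instructions
that cannot be shortened, and these destroy profiniteness.

\subsection{The variety generated by $A$}

\begin{Prop}
  \label{p:HSP}
  The equality $\HSP(A)=\ISP(A)$ holds.
\end{Prop}

\begin{proof}
  We verify the hypothesis of Lemma~\ref{l:filters} with $C=F=A$. Let
  $X$ be a finite set, $B$ a subalgebra of $A^X$, and $a\in B$. Put
  $D_0=\{k\in X:a(k)\ne0\}$. Consider sequences
  $v_1=a,v_2,\dots,v_r$ in $B$, with associated sets
  \begin{displaymath}
    D_j=\{k\in D_{j-1}:v_j(k)=1\},
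  \end{displaymath}
  such that $v_j(D_{j-1})\subseteq\{w,1\}$ for all $j\ge1$ and
  $D_j\ne D_{j-1}$ for all $j\ge2$. The sequence reduced to $a$ has
  these properties. Choose a longest such sequence, and let $Y=D_r$
  and $Z=D_0\setminus Y$. By maximality, for every $v\in B$,
  \begin{equation}
    \label{eq:max}
    v(Y)\subseteq\{w,1\}\implies v(Y)\subseteq\{1\}.
  \end{equation}

  Define $h:B\to\mathbf2$ by letting $h(x)=1$ if and only if
  $x(Y)\subseteq\{1\}$. Clearly $h$ preserves $\wedge$. If
  $h(f(u,x,y,z))=1$, then $u$ has no zero on~$Y$. By \eqref{eq:max} we
  get $h(u)=1$, and then the definition of $f$ gives $h(x)=1$. The
  converse is immediate, so $h(f(u,x,y,z))=h(u)\wedge h(x)$. Hence $h$
  is a homomorphism.

  Let $\theta$ be the intersection of $\ker h$ with the kernels of the
  projections on the coordinates in~$Z$. It suffices to prove that
  $\theta=\sigma_{\up a}$. Since $Y\subseteq D_1$, we have $h(a)=1$.
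  Thus $x\ge a$ holds if and only if $h(x)=1$ and $x(k)\ge a(k)$ for
  all $k\in Z$. It follows that $\theta$ saturates $\up a$, whence
  $\theta\subseteq\sigma_{\up a}$.

  For the reverse inclusion, consider the polynomial operation
  \begin{displaymath}
    P(x,y,z)=f\bigl(v_1,f(v_2,\dots f(v_r,x,y,z)\dots,y,z),y,z\bigr),
  \end{displaymath}
  whose values are 0-1 vectors. At a coordinate $k\in Y$, all the
  $v_j$ have value~$1$, so $P(x,y,z)(k)=1$ if and only if $x(k)=1$.
  For $k\in Z$, let $j$ be least such that $k\notin D_j$. Then
  $v_j(k)=w$ and $v_i(k)=1$ for $i<j$, so $P(x,y,z)(k)=1$ if and only
  if $y(k)=z(k)$. Since $a$ is nonzero exactly on $Y\cup Z$, we obtain
  \begin{equation}
    \label{eq:P}
    P(x,y,z)\ge a\iff h(x)=1\text{ and }y|_Z=z|_Z.
  \end{equation}
  Now let $(b,c)\in\sigma_{\up a}$. From $P(a,b,b)\ge a$ we deduce
  $P(a,b,c)\ge a$, so that $b|_Z=c|_Z$. Moreover, $P(b,a,a)\ge a$
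  holds if and only if $P(c,a,a)\ge a$ does, so that $h(b)=h(c)$.
  Hence $(b,c)\in\theta$.
\end{proof}

\begin{Cor}
  \label{c:tame}
  Up to isomorphism, the subdirectly irreducible members of $\HSP(A)$
  are $A$ and $\mathbf2$, and both are simple. The variety $\HSP(A)$
  has exactly three subvarieties and is finitely based.
\end{Cor}

\begin{proof}
  By Proposition~\ref{p:HSP}, every subdirectly irreducible member
  embeds in~$A$. As $f(w,w,w,w)=1$ and $f(w,w,w,1)=0$, the only
  subalgebras with more than one element are $A$ and $\mathbf2$. A
  congruence of $A$ that identifies distinct elements $y$ and $z$ also
  identifies $f(w,0,y,y)=1$ with $f(w,0,y,z)=0$, and therefore
  $w\wedge1=w$ with $w\wedge0=0$. So $A$ is simple.

  The identity $f(u,x,y,z)=u\wedge x$ holds in $\mathbf2$ and fails
  in~$A$. Hence the subvarieties are the trivial variety,
  $\HSP(\mathbf2)$, and $\HSP(A)$. Finally, Willard \cite{Willard}
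  proved that every congruence meet-semidistributive variety of finite
  signature with a finite residual bound is finitely based. This
  applies here, since varieties with a semilattice operation are
  congruence meet-semidistributive.
\end{proof}

\subsection{Stone topological algebras that are not profinite}
\label{sec:construction}

Let $I$ be the disjoint union of nonempty finite sets $I_n$ ($n\in\N$),
and write $I_{<n}=\bigcup_{m<n}I_m$. Singleton sets $I_n$ are enough
for this section; larger ones are used in Section~\ref{sec:varieties}.

Let $G$ be the set of all $x\in A^I$ such that, for every $n$, if $x$
takes the value $w$ somewhere on $I_{n+1}$, then $x$ is identically $0$
on~$I_n$. This is a closed subset of the product space $A^I$. It is a
subalgebra, because $f$ never takes the value $w$ and a minimum equals
$w$ only if one of its arguments does. Let $H$ be the set of all
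$x\in G$ that are identically $1$ outside some $I_{<n}$, and let
$\ell(x)$ be the least such~$n$.

\begin{Lemma}
  \label{l:length}
  Let $u,x\in H$ and $y,z\in G$, and put $m=\max\{\ell(u),\ell(x)\}$.
  Then $u\wedge x$ and $f(u,x,y,z)$ belong to $H$, and
  \begin{displaymath}
    \ell(u\wedge x)=m,\qquad m-1\le\ell(f(u,x,y,z))\le m.
  \end{displaymath}
\end{Lemma}

\begin{proof}
  Only the lower bound for $f$ needs an argument, and we may assume
  that $m\ge2$. Choose $k\in I_{m-1}$ with $(u(k),x(k))\ne(1,1)$. If
  $u(k)\ne w$, then $f(u,x,y,z)$ vanishes at~$k$. If $u(k)=w$, then
  $u$ vanishes on $I_{m-2}$, and so does $f(u,x,y,z)$.
\end{proof}

By the lemma, the set
\begin{displaymath}
  S(I)=(G\times\{0\})\cup(H\times\{1\})
\end{displaymath}
is a subalgebra of $G\times\mathbf2$, and so it belongs to $\HSP(A)$.
We give it a topology different from the one induced by the product.
Let $U_m=\{(x,1):x\in H,\ \ell(x)\le m\}$. Say that two elements of
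$S(I)$ are \emph{$\rho_m$-equivalent} if their first components agree
on $I_{<m}$ and either both or neither belong to~$U_m$. Each element of
$U_m$ is alone in its $\rho_m$-class. It follows that
$\rho_{m+1}\subseteq\rho_m$. Note also that
\begin{equation}
  \label{eq:index}
  |S(I)/\rho_m|\le2\cdot3^{|I_{<m}|}.
\end{equation}

\begin{Prop}
  \label{p:Stone}
  The classes of the relations $\rho_m$ form a base of a Stone
  topology on $S(I)$. Each basic operation sends componentwise
  $\rho_{m+1}$-equivalent tuples to $\rho_m$-equivalent elements. In
  particular, $S(I)$ is a Stone topological algebra.
\end{Prop}

\begin{proof}
  For the first assertion, we show that the natural mapping from
  $S(I)$ to the inverse limit of the finite sets $S(I)/\rho_m$ is a
  bijection. It is injective because the second component of an
  element is $1$ exactly when the element lies in some~$U_m$. Consider
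  a decreasing sequence $(R_m)_m$, where $R_m$ is a $\rho_m$-class. If
  $R_m\subseteq U_m$ for some $m$, then $R_m$ is a singleton, whose
  element lies in all the classes of the sequence. Otherwise, the
  sequence prescribes a point $x\in A^I$, which lies in $G$ because
  $G$ is closed, and $(x,0)$ belongs to every~$R_m$. So the mapping is
  onto.

  Suppose that $s_i\mathrel{\rho_{m+1}}s_i'$ for $i=1,\dots,4$. The
  first components of $s=f(s_1,\dots,s_4)$ and $s'=f(s_1',\dots,s_4')$
  agree on $I_{<m}$. By symmetry, it remains to show that $s\in U_m$
  implies $s'=s$. If $s\in U_m$, then $s_1$ and $s_2$ have second
  component~$1$, and Lemma~\ref{l:length} gives $s_1,s_2\in U_{m+1}$.
  Hence $s_1'=s_1$ and $s_2'=s_2$. The last two arguments matter only
  at the coordinates where the first component of $s_1$ equals~$w$.
  These coordinates lie in $I_{<m+1}$, so $s'=s$. The same reasoning,
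  without the last step, applies to~$\wedge$.
\end{proof}

We can now prove the main result.

\begin{Thm}
  \label{t:main}
  The variety generated by the three-element algebra $A$ is equal to
  $\ISP(A)$, is semisimple and finitely based, and is not standard.
  More precisely, none of its Stone topological algebras $S(I)$ is
  profinite.
\end{Thm}

\begin{proof}
  In view of Proposition~\ref{p:HSP}, Corollary~\ref{c:tame} and
  Proposition~\ref{p:Stone}, it remains to show that $S(I)$ is not
  profinite. Let $e_n\in H$ be $0$ on $I_{<n}$ and $1$ elsewhere. Let
  $u_n\in H$ be $0$ on $I_{<n}$, $w$ on $I_n$, and $1$ elsewhere. Fix
  any $c\in S(I)$ and consider the elementary translations
  \begin{equation}
    \label{eq:tn}
    t_n(s)=f\bigl((u_n,1),s,c,c\bigr).
  \end{equation}
  They satisfy $t_n(e_{n+1},\varepsilon)=(e_n,\varepsilon)$ for
  $\varepsilon\in\{0,1\}$.

  Let $\varphi$ be a continuous homomorphism from $S(I)$ into a finite
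  algebra. By compactness, $\rho_m\subseteq\ker\varphi$ for some~$m$.
  The points $(e_{m+1},0)$ and $(e_{m+1},1)$ lie outside $U_m$, so they
  are $\rho_m$-equivalent and $\varphi$ identifies them. Applying
  $t_0\circ\dots\circ t_m$, we conclude that
  $\varphi(e_0,0)=\varphi(e_0,1)$. Thus no continuous homomorphism
  into a finite algebra separates $(e_0,0)$ from $(e_0,1)$.
\end{proof}

Theorem~\ref{t:main} shows that the hypothesis on syntactic congruences
cannot be removed from the theorem of \cite{CDFJ} quoted in the
introduction. Furthermore, definable principal subcongruences imply
finitely determined syntactic congruences, which imply standardness
\cite{NS}. Hence $\HSP(A)$ has neither property. Moore \cite{Moore}
obtained the failure of these two properties, for a variety with a
semilattice operation and a finite residual bound, from the algebras
that McKenzie associates with halting Turing machines.

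The size of $A$ is optimal, as one sees by combining known results.

\begin{Prop}
  \label{p:two}
  Every two-element algebra generates a standard variety.
\end{Prop}

\begin{proof}
  By Post's classification \cite{Post}, one of the following holds:
  the variety is congruence distributive; every operation depends on
  at most one variable; all operations are affine over the
  two-element field and $x+y+z$ is a term operation; or there is a
  semilattice term operation of which all operations are polynomials.

  A finitely generated congruence distributive variety has finitely
  determined syntactic congruences, and so it is standard
  \cite{DJMM,NS}. In the second case, each algebra of the variety has
  only finitely many nonconstant translations, so every $\sigma_K$ has
  finite index and Lemma~\ref{l:syntactic} applies. In the last two
  cases, each algebra of the variety has the same polynomial
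  operations as an Abelian group or a semilattice. It therefore has
  the same congruences and the same compatible topologies, and Stone
  topological semigroups are profinite \cite{Numakura}.
\end{proof}

\section{A Stone topological algebra without finite quotients}
\label{sec:four}

The algebras $S(I)$ still have many finite quotients, since the
projections on the coordinates in $I$ are continuous. With one more
element in the generating algebra, we can eliminate all nontrivial
finite continuous quotients.

Let $C=\{0,p,w,1\}$ be the meet semilattice with least element $0$,
greatest element $1$, and $p\wedge w=0$. We add the ternary operation
\begin{displaymath}
  g(u,x,z)=
  \begin{cases}
    1&\text{if $u=w$ and $x=z$, or if $u=x=z=1$,}\\
    0&\text{if $u=w$ and $x\ne z$, or if $u\ne w$ and $x=0$,}\\
    p&\text{otherwise.}
  \end{cases}
\end{displaymath}
For an algebra $R$ of this signature, let $R^\infty$ be obtained by
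adjoining an element $\infty$ and giving an operation the value
$\infty$ whenever one of its arguments is~$\infty$. On the subalgebra
$\{p,1\}$ of $C$, each operation is the meet of all its arguments.
Hence $R^\infty$ is the quotient of $R\times\{p,1\}$ that collapses
$R\times\{p\}$. In particular,
\begin{equation}
  \label{eq:infty}
  R\in\HSP(C)\implies R^\infty\in\HSP(C).
\end{equation}

\begin{Prop}
  \label{p:HSP4}
  The equality $\HSP(C)=\ISP(C^\infty)$ holds.
\end{Prop}

\begin{proof}
  One inclusion follows from \eqref{eq:infty}. For the other we apply
  Lemma~\ref{l:filters}. Let $X$ be finite, $B$ a subalgebra of $C^X$,
  and $a\in B$. Starting from $D_0=a^{-1}(\{w,1\})$, choose
  $v_1=a,v_2,\dots,v_r$ and $Y=D_r$ exactly as in the proof of
  Proposition~\ref{p:HSP}, so that \eqref{eq:max} holds. Let
  \begin{displaymath}
    L=\{x\in B:x(Y)\subseteq\{1\}\}.
  \end{displaymath}
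  By \eqref{eq:max}, the value of a basic operation belongs to $L$ if
  and only if all its arguments do. The elements $v_1,\dots,v_r$ lie
  in~$L$; extend them to a list $v_1,\dots,v_s$ of all elements
  of~$L$. Let $Z$ be the set of all $k$ such that $a(k)\ne0$ and
  $v(k)=w$ for some $v\in L$, and let $E=a^{-1}(p)\setminus Z$. Since
  $D_0\setminus Y\subseteq Z$, the set where $a$ is nonzero is the
  disjoint union of $Y$, $E$ and~$Z$.

  Define mappings $h$ and $h_k$ ($k\in Z$) from $B$ to $C^\infty$ as
  follows. All of them send $B\setminus L$ to~$\infty$. For $x\in L$,
  let $h_k(x)=x(k)$, and let $h(x)$ be $0$ if $x$ has a zero on $E$
  and $p$ otherwise. The $h_k$ are homomorphisms by the above property
  of~$L$. So is $h$: on $E$, the elements of $L$ take their values in
  the chain $\{0,p,1\}$, on which $g(u,x,z)=0$ holds if and only if
  $x=0$. In particular,
  \begin{equation}
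    \label{eq:hg}
    h(g(u,x,z))=h(x)\qquad(u,z\in L,\ x\in B).
  \end{equation}
  The inequality $x\ge a$ holds on $Y\cup E$ if and only if $h(x)=p$.
  Hence the intersection $\theta$ of the kernels of $h$ and the $h_k$
  saturates $\up a$, so that $\theta\subseteq\sigma_{\up a}$.

  For the reverse inclusion we use the following claim. \emph{If
  $h(b)=p$, then there is a translation $P$ of $B$ such that:
  \begin{enumerate}
  \item[(i)] $h(P(c))=h(c)$ for every $c\in B$;
  \item[(ii)] if $c\in B$ and $k\in X$ satisfy $b(k)\ne0$ and
    $c(k)=0$, then $P(c)(k)=0$;
  \item[(iii)] $P(b)\ge a$.
  \end{enumerate}}
  To prove it, put $b_s=b$ and, for $j=s,\dots,1$, let
  \begin{displaymath}
    P_j(x)=g(v_j,x,b_j),\qquad b_{j-1}=P_j(b_j).
  \end{displaymath}
  Let $P=P_1\circ\dots\circ P_s$, so that $P(b)=b_0$. All the $b_j$
  lie in $L$, and (i) follows from \eqref{eq:hg}. In $C$, for every
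  $u$ and every $x\ne0$, we have
  \begin{equation}
    \label{eq:persist}
    g(u,x,x)\in\{p,1\},\qquad g(u,0,x)=0.
  \end{equation}
  This gives (ii) by induction. By (i), the inequality in (iii) holds
  on $Y\cup E$. For $k\in Z$, let $j$ be least such that $v_j(k)=w$.
  Then $b_{j-1}(k)=1$. If $a(k)=p$, then \eqref{eq:persist} yields
  $b_0(k)\ge p$. Otherwise $k\in D_0\setminus Y$, so that $v_i(k)=1$
  for all $i<j$, and therefore $b_0(k)=1$. This proves the claim.

  Let $(b,c)\in\sigma_{\up a}$. If $h(b)=p$, then (iii) gives
  $P(c)\ge a$, and so $h(c)=p$ by~(i). By symmetry, $h(b)=p$ is
  equivalent to $h(c)=p$. Applying this to the
  $\sigma_{\up a}$-equivalent elements $g(a,a,b)$ and $g(a,a,c)$, we
  see that $b\in L$ is equivalent to $c\in L$. Hence $h(b)=h(c)$.

  Suppose finally that $b,c\in L$ and $b(k)\ne c(k)$ for some
  $k\in Z$. Choose $v\in L$ with $v(k)=w$ and let
  \begin{displaymath}
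    q(x)=g\bigl(v,g(v,a,a),g(v,x,b)\bigr).
  \end{displaymath}
  Then $h(q(b))=h(a)=p$, while $q(b)(k)=1$ and $q(c)(k)=0$. For the
  translation $P$ that the claim associates with $q(b)$, we get
  $P(q(b))\ge a$ and $P(q(c))(k)=0$. Since $a(k)\ne0$, this
  contradicts $(b,c)\in\sigma_{\up a}$. Hence $(b,c)\in\theta$.
\end{proof}

The topology in the next proof is a one-point compactification, as in
the treatment of McKenzie's infinite subdirectly irreducible algebra in
\cite[Example~7.7]{CDFJ}. Here, however, the variety has no large
subdirectly irreducible members.

\begin{Thm}
  \label{t:no-quotients}
  Every subdirectly irreducible member of the variety generated by the
  four-element algebra $C$ has at most five elements. This variety
  contains a countably infinite Stone topological algebra $T$ such
  that every continuous homomorphism from $T$ into a finite algebra is
  constant.
\end{Thm}

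\begin{proof}
  The first assertion follows from Proposition~\ref{p:HSP4}. Let $R$
  be the set of all $x\in C^{\N}$ that are eventually equal to $1$ and
  such that $x(n+1)=w$ implies $x(n)\in\{0,p\}$. It is a subalgebra,
  since $g$ never takes the value $w$, a meet equals $w$ only if one
  of its arguments does, and $\{0,p\}$ is closed downwards. By
  \eqref{eq:infty}, the algebra $T=R^\infty$ belongs to $\HSP(C)$. We
  view it as the one-point compactification of the countably infinite
  discrete space~$R$.

  For $x\in R$, let $\ell(x)$ be the least $n$ such that $x(k)=1$ for
  all $k\ge n$. Then $\ell(x\wedge y)=\max\{\ell(x),\ell(y)\}$. We
  claim that $\ell(g(u,x,z))\ge m-1$, where
  $m=\max\{\ell(u),\ell(x),\ell(z)\}$. Assume that $m\ge2$. If
  $u(m-1)\ne w$, then $g(u,x,z)$ differs from $1$ at $m-1$. If
  $u(m-1)=w$, then $u(m-2)\in\{0,p\}$, so $g(u,x,z)$ differs from $1$
  at $m-2$. This proves the claim. As $\ell$ has finite fibers, the
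  preimage of a point of $R$ under a basic operation of $T$ is a
  finite set of isolated points, whence it is clopen. So $T$ is a
  Stone topological algebra.

  Let $e_n\in R$ be $p$ at the coordinates less than $n$ and $1$
  elsewhere. Let $u_n\in R$ be obtained from $e_n$ by changing the
  value at $n$ to~$w$. Then $g(u_n,e_{n+1},e_{n+1})=e_n$. If $\varphi$
  is a continuous homomorphism from $T$ into a finite algebra, then
  $\varphi(e_n)=\varphi(\infty)$ for large~$n$. Since $\infty$ is
  absorbing, descending induction gives
  $\varphi(e_0)=\varphi(\infty)$. As $e_0$ is the greatest element
  of~$T$, we obtain
  \begin{displaymath}
    \varphi(x)=\varphi(x\wedge e_0)=\varphi(x\wedge\infty)
    =\varphi(\infty)
  \end{displaymath}
  for every $x\in T$.
\end{proof}

\section{Stone varieties}
\label{sec:varieties}

Following \cite{AK}, a \emph{Stone variety} is a nonempty class of
Stone topological algebras closed under arbitrary products, closed
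subalgebras, and those continuous homomorphic images that are Stone
spaces. The class of all Stone topological algebras of the signature
$\Omega$ is denoted~$\St$. The profinite algebras also form a Stone
variety \cite{Gehrke,AK}.

We use the following facts from~\cite{AK}. Each Stone variety $\Cl W$
contains a free algebra $\Free{\Cl W}$ over the discrete space~$\N$:
every mapping from $\N$ into a member of $\Cl W$ induces a unique
continuous homomorphism on $\Free{\Cl W}$. The natural continuous
homomorphism $\Free{\St}\to\Free{\Cl W}$ is onto.

\subsection{Pseudoidentities in countably many variables}

A \emph{Stone pseudoidentity over $\N$} is a formal equality $u=v$ with
$u,v\in\Free{\St}$. A Stone topological algebra $S$ \emph{satisfies} it
if every continuous homomorphism $\Free{\St}\to S$ identifies $u$
and~$v$. The next result reduces the proper classes of pseudoidentities
in the Birkhoff theorem of \cite{AK} to sets. The proof combines the
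argument given there with Lemma~\ref{l:syntactic}.

\begin{Thm}
  \label{t:Birkhoff}
  A class of Stone topological algebras is a Stone variety if and only
  if it is defined by a set of Stone pseudoidentities over~$\N$. There
  are at most $2^{2^{\aleph_0}}$ Stone varieties of a given finite
  signature.
\end{Thm}

\begin{proof}
  Satisfaction passes to products and closed subalgebras. It passes to
  quotients because a mapping from $\N$ to a quotient can be lifted.
  So every set of pseudoidentities over $\N$ defines a Stone variety.

  Conversely, let $\Cl W$ be a Stone variety and let $\Sigma$ be the
  kernel of $\Free{\St}\to\Free{\Cl W}$. All members of $\Cl W$
  satisfy~$\Sigma$. Suppose that $S$ satisfies $\Sigma$, and let $K$ be
  a clopen subset of~$S$. The quotient $S/\sigma_K$ satisfies $\Sigma$
  and, being compact and metrizable, it has a dense sequence. This
  sequence induces an onto continuous homomorphism
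  $\Free{\St}\to S/\sigma_K$, which factors through $\Free{\Cl W}$.
  The induced homomorphism is continuous by compactness, so
  $S/\sigma_K\in\Cl W$. By Lemma~\ref{l:syntactic}(3), we get
  $S\in\Cl W$.

  Lemma~\ref{l:syntactic} also shows that a Stone variety is determined
  by its metrizable members. Up to isomorphism, a metrizable Stone
  topological algebra is given by finitely many closed subsets of
  finite powers of the Cantor set. So there are at most $2^{\aleph_0}$
  such algebras, and the bound follows.
\end{proof}

We next describe a basis for the profinite algebras. It is an
equational form of the theorem of Schneider and Zumbr\"agel \cite{SZ}
that profiniteness amounts to equicontinuity of the translations.

Let $\Pi$ be the finite set of all pairs $(o,i)$, where $o$ is an
operation symbol and $i$ is one of its argument positions. Take
pairwise distinct variables $x_n$ and $y_{n,j}$ ($n,j\in\N$), which we
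identify with the free generators of $\Free{\St}$. Given
$\pi\in\Pi^{\N}$, with $\pi(n)=(o,i)$ and $o$ of arity $r$, put
\begin{displaymath}
  \tau_{\pi,n}(x)
  =o(y_{n,1},\dots,y_{n,i-1},x,y_{n,i+1},\dots,y_{n,r}),
\end{displaymath}
and let $q_{\pi,n}=\tau_{\pi,0}\circ\dots\circ\tau_{\pi,n-1}$. Fix a
nonprincipal ultrafilter on~$\N$ and write $\lim_n$ for the limit along
it.

\begin{Thm}
  \label{t:basis}
  A Stone topological algebra is profinite if and only if it satisfies
  the pseudoidentities
  \begin{equation}
    \label{eq:basis}
    \lim\nolimits_nq_{\pi,n}(x_n)
    =\lim\nolimits_nq_{\pi,n}\bigl(\lim\nolimits_mx_m\bigr)
    \qquad(\pi\in\Pi^{\N}).
  \end{equation}
\end{Thm}

\begin{proof}
  In a finite algebra, a sequence agrees with its limit on a set in
  the ultrafilter. Hence finite algebras satisfy \eqref{eq:basis}, and
  so do profinite algebras.

  Conversely, suppose that $S$ satisfies \eqref{eq:basis}. By
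  Lemma~\ref{l:syntactic}, it suffices to show that $S/\sigma_K$ is
  finite for each clopen set~$K$. Passing to this quotient, we may
  assume that $\sigma_K$ is the equality relation. Suppose that $S$ is
  infinite. Then there are infinitely many sets $t^{-1}(K)$ with $t$ a
  translation. Take them as vertices of a directed graph, with an edge
  from $L$ to $\tau^{-1}(L)$ for each elementary translation~$\tau$.
  Every vertex is reachable from $K$ and, by
  Lemma~\ref{l:syntactic}(1), has finitely many successors. K\"onig's
  lemma yields elementary translations $\tau_0,\tau_1,\dots$ such
  that, for $q_n=\tau_0\circ\dots\circ\tau_{n-1}$, the sets
  $K_n=q_n^{-1}(K)$ are pairwise distinct. The $q_n$ are obtained from
  the $q_{\pi,n}$, for a suitable $\pi$, by evaluating the variables
  $y_{n,j}$ in~$S$.

  Each relation $\sigma_{K,m}$ saturates only finitely many of the
  sets~$K_n$. So there are sequences $(a_n)_n$ and $(b_n)_n$ in $S$
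  and integers $m_n\to\infty$ such that, for all large $n$,
  \begin{displaymath}
    a_n\in K_n,\qquad b_n\notin K_n,\qquad
    (a_n,b_n)\in\sigma_{K,m_n}.
  \end{displaymath}
  The limits of the two sequences are related by every $\sigma_{K,m}$,
  and so they are equal. Two applications of \eqref{eq:basis} now give
  $\lim_nq_n(a_n)=\lim_nq_n(b_n)$. This is impossible, since $K$ is
  clopen, so that the left side lies in $K$ and the right side does
  not.
\end{proof}

\subsection{The Stone subvarieties of $\HSP(A)$}

Let $\Cl V$ be the Stone variety of all Stone topological algebras in
$\HSP(A)$, and let $\Cl P$ consist of its profinite members. By
Proposition~\ref{p:HSP}, $\Cl P$ is the Stone variety generated by~$A$.
All Stone varieties between $\Cl P$ and $\Cl V$ have the same
identities and the same profinite members. We tell them apart by the
growth of the numbers
\begin{displaymath}
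  \gamma_K(n)=|S/\sigma_{K,n}|,
\end{displaymath}
where $K$ is a clopen subset of a Stone topological algebra~$S$.

\begin{Lemma}
  \label{l:growth}
  For every clopen subset $K$ of $S(I)$, there is a constant $d$ such
  that $\gamma_K(n)\le2\cdot3^{|I_{<n+d}|}$ for all~$n$. For the clopen
  set $U_0=\{(e_0,1)\}$, we have $\gamma_{U_0}(n+1)\ge2^{|I_n|}$.
\end{Lemma}

\begin{proof}
  We use the notation of Subsection~\ref{sec:construction}. Some
  $\rho_d$ saturates $K$, and Proposition~\ref{p:Stone} gives
  $\rho_{n+d}\subseteq\sigma_{K,n}$. The upper bound then follows from
  \eqref{eq:index}. For $y\in\{0,1\}^I\subseteq G$, and with the $t_m$
  as in \eqref{eq:tn}, the mapping
  \begin{displaymath}
    s\mapsto(t_0\circ\dots\circ t_{n-1})
    \Bigl(f\bigl((u_n,1),(e_{n+1},1),(y,0),s\bigr)\Bigr)
  \end{displaymath}
  is a translation of length $n+1$. It sends $(z,0)$ to $(x,1)$, where
  $x$ is $0$ at the points of $I_n$ at which $y$ and $z$ differ, and
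  $1$ elsewhere. Hence $(y,0)$ and $(z,0)$ are not
  $\sigma_{U_0,n+1}$-equivalent if $y$ and $z$ differ on~$I_n$, which
  gives the lower bound.
\end{proof}

\begin{Thm}
  \label{t:many}
  The power set of the continuum, ordered by inclusion, embeds in the
  ordered set of Stone varieties between $\Cl P$ and~$\Cl V$. There
  are exactly $2^{2^{\aleph_0}}$ such Stone varieties.
\end{Thm}

\begin{proof}
  Let $n_j=2^{2^j}$, so that $n_{j+1}=n_j^2$. For an infinite set
  $J\subseteq\N$, let $\Cl W_J$ be the class of all $S\in\Cl V$ such
  that, for every clopen subset $K$ of $S$,
  \begin{displaymath}
    \sup_{j\in J}\frac{\log\gamma_K(n_j+1)}{n_j}<\infty.
  \end{displaymath}
  This class contains $A$, and we claim that it is a Stone variety.
  For a continuous homomorphism $\varphi$, we have
  $\gamma_{\varphi^{-1}(K)}\le\gamma_K$, with equality if $\varphi$ is
  onto. If $K$ is a Boolean combination of $K_1,\dots,K_r$, then
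  $\gamma_K\le\gamma_{K_1}\cdots\gamma_{K_r}$. Now every clopen subset
  of a closed subalgebra is the trace of a clopen set, and every
  clopen subset of a product is a Boolean combination of finitely many
  preimages of clopen sets under projections. The claim follows.

  Let $S_J=S(I)$, where $|I_{n_j}|=n_j^2$ for $j\in J$ and all other
  sets $I_n$ are singletons. By the lower bound in
  Lemma~\ref{l:growth}, we have $S_J\notin\Cl W_J$. On the other hand,
  for fixed $d$ and all large $j\notin J$,
  \begin{displaymath}
    |I_{<n_j+1+d}|\le n_j+1+d+\sum_{i<j}n_i^2\le3n_j+1+d.
  \end{displaymath}
  By the upper bound in the lemma, $S_J\in\Cl W_{J'}$ whenever
  $J\cap J'$ is finite.

  Take a family $\Cl J$ of $2^{\aleph_0}$ infinite subsets of $\N$ with
  pairwise finite intersections. For $\Cl F\subseteq\Cl J$, let
  $\Cl V_{\Cl F}$ be the Stone variety generated by $A$ and the
  algebras $S_J$ with $J\in\Cl F$. If $J\in\Cl J\setminus\Cl F$, then
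  $\Cl V_{\Cl F}\subseteq\Cl W_J$, and so $S_J\notin\Cl V_{\Cl F}$.
  Hence $\Cl F\mapsto\Cl V_{\Cl F}$ is an order embedding. The exact
  count follows from Theorem~\ref{t:Birkhoff}.
\end{proof}

A finite subset of a member of $\Cl V$ generates a finite subalgebra,
which belongs to~$\Cl P$. Therefore all the Stone varieties of
Theorem~\ref{t:many} satisfy the same Stone pseudoidentities over
finite sets of variables. In particular, neither
Theorem~\ref{t:Birkhoff} nor Theorem~\ref{t:basis} has a version in
which each pseudoidentity involves only finitely many variables.

Our results do not characterize the standard varieties among those with
a finite residual bound. The undecidability proof of \cite{NS} does not
apply to this class, because its non-standard varieties contain
infinite subdirectly irreducible algebras. Theorem~\ref{t:main} shows
that the decision problem for this class is not trivial, and we do not
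know whether it is decidable.

\end{document}
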